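\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Hh}{{\mathbb H}}
\newcommand{\SP}{{\mathbb S}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dettwo}{\operatorname{det}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[The fractal bound on the Selberg zeta function]
{A short proof of the fractal bound on the Selberg zeta function of a Schottky group}
\author{Claude}
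\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Guillop\'e, Lin and Zworski: the Selberg
zeta function of a convex co-compact Schottky group acting on $\Hh^{n+1}$ is
$\mathcal O(\exp(C|s|^\delta))$ in every vertical strip, $\delta$ being the
dimension of the limit set. The transfer operator acts on a single space of
holomorphic functions, and only the norm on that space varies with $s$. With a
weight decaying exponentially in the distance to the limit set, the mean value
inequality bounds the squared Hilbert--Schmidt norm of the operator by
$C(1+|s|)^\delta$, and the theorem follows. No refinement of the domain and no
estimate of individual singular values is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{in}

In this paper we reprove the estimate of Guillop\'e, Lin and Zworski \cite{GLZ}
on the growth of the Selberg zeta function of a Schottky group. The argument
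works in all dimensions and does not require the group to be classical.

The interest of the estimate lies in scattering theory. Sj\"ostrand \cite{Sj}
discovered that the dimension of the trapped set controls the number of
resonances near the continuous spectrum, and Zworski \cite{Zw} proved a bound of
this kind for convex co-compact hyperbolic surfaces. By the work of Patterson and
Perry \cite{PP}, the resonances of such a surface are zeros of its zeta function,
so they can also be counted by estimating that function. Datchev and Dyatlov
\cite{DD} later obtained the resonance bound for general convex co-compact
quotients by microlocal methods.

Schottky groups $\Gamma$ are defined in Section \ref{sg}, and their zeta functions
$Z_\Gamma$ in Section \ref{pz}. We prove the result of \cite{GLZ} in the following form.

\begin{thm}
Let $\Gamma$ be a convex co-compact Schottky group acting on $\Hh^{n+1}$, $n\ge1$,
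and let $\delta$ be the Hausdorff dimension of its limit set $\Lambda(\Gamma)$.
Then $Z_\Gamma$ extends to an entire function, and for some $C=C(\Gamma)$,
\begin{equation}
\label{eq:main}
\log|Z_\Gamma(s)|\le Ce^{C|\Re s|}(1+|\Im s|)^\delta\,,\qquad s\in\CC\,.
\end{equation}
In particular, to each $C_0>0$ there corresponds a constant $C_1$ with
\begin{equation}
\label{eq:strip}
|Z_\Gamma(s)|\le C_1\exp(C_1|s|^\delta)\,,\qquad |\Re s|<C_0\,.
\end{equation}
\end{thm}

As in \cite{GLZ}, Jensen's formula turns this into a local bound on the zeros.

\begin{cor}
For fixed $C_0>0$ and all $r>1$, the function $Z_\Gamma$ has $\mathcal O(r^\delta)$
zeros, counted with multiplicity, in the region $r\le|\Im s|\le r+1$, $\Re s>-C_0$.
\end{cor}

The zeta function is the determinant of a transfer operator, a sum of terms
$u\mapsto e^{s\varphi}\,u\circ g$ acting on holomorphic functions. The difficulty
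is that $e^{s\varphi}$ is exponentially large in $|\Im s|$ at non-real points.
In \cite{GLZ} it is met by shrinking the domain to a neighbourhood of
$\Lambda(\Gamma)$ of size $h=1/|s|$. One must then cut this neighbourhood into
$\mathcal O(h^{-\delta})$ pieces of size $h$ compatible with the dynamics, check
that the determinant is unchanged, and estimate singular values uniformly over
the pieces. The construction is simplest for $n=1$, see \cite[Chapter 15]{Bo}.
It has been adapted to other systems in \cite{Ch} and \cite{NPS}. It also underlies
the finer counting results for surfaces in \cite{Na}, \cite{JN}, \cite{PS} and
\cite{So}, which use Hilbert--Schmidt norms of iterated transfer operators on the
shrunken domains.

Here the domain stays fixed. We construct a function $d$, comparable to the distance
to $\Lambda(\Gamma)$, such that $d\circ g\le\kappa d$ with $\kappa<1$, and
$|\Im\varphi|\le Ad$. Inserting the weight $e^{-td}$ in the $L^2$ norm changes
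neither the space nor the eigenvalues of the operator. In the estimates, however,
it replaces $|e^{s\varphi}|$ by
\[
|e^{s\varphi}|\,e^{t(d\circ g-d)}\le e^{A|\Re s|}\,e^{(A|\Im s|-(1-\kappa)t)\,d}\,.
\]
When $t$ is a large multiple of $|\Im s|$, this decays exponentially away from
$\Lambda(\Gamma)$ on the scale $1/t$, and one integration gives the exponent $\delta$.

Apart from elementary facts about Schottky groups and free groups, we quote only
textbook properties of traces and determinants, and Sullivan's estimate \eqref{eq:sull}
for the measure of a ball. Sullivan's results are also the source of the exponent
$\delta$ in \cite{GLZ}. Below, $C$ denotes a constant independent of $s$ and $t$,
whose value may change from line to line.

\section{Schottky groups}
\label{sg}

Let the letters $a,b$ range over $\{1,\dots,2q\}$, and put $\bar a=a+q$ modulo $2q$.
Let $\DD_a\subset\SP^n=\partial\Hh^{n+1}$ be open topological balls with pairwise
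disjoint closures, and let $g_a$ be M\"obius transformations such that
\begin{equation}
\label{eq:sch}
g_{\bar a}=g_a^{-1}\,,\qquad g_a(\SP^n\setminus\DD_{\bar a})=\overline{\DD_a}\,.
\end{equation}
The group $\Gamma$ which they generate is a \emph{convex co-compact Schottky group}.
By the usual ping-pong argument (see \cite{Ma}), it is discrete and freely generated
by $g_1,\dots,g_q$. Its limit set $\Lambda=\Lambda(\Gamma)$ is the disjoint union of
the non-empty compact sets $\Lambda_a=\Lambda\cap\DD_a$, and
$g_a(\Lambda\setminus\Lambda_{\bar a})\subset\Lambda_a$.

After a conjugation we may assume that $\SP^n=\RR^n\cup\{\infty\}$, with $\infty$
outside all the $\overline{\DD_a}$. Then $p_a=g_a^{-1}(\infty)$ lies in
$\overline{\DD_{\bar a}}$, and for some $r_a>0$ and $O_a\in O(n)$,
\begin{equation}
\label{eq:mob}
g_a(x)=p_{\bar a}+r_a^2\,O_a\frac{x-p_a}{|x-p_a|^2}\,,\qquad
|g_a'(x)|=\frac{r_a^2}{|x-p_a|^2}\,.
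\end{equation}
Here $|g'(x)|$ is the conformal factor: $Dg(x)$ is $|g'(x)|$ times an orthogonal
matrix. Every M\"obius transformation satisfies
\begin{equation}
\label{eq:dist}
|gx-gy|^2=|g'(x)|\,|g'(y)|\,|x-y|^2\,.
\end{equation}

The map $g_a$ need not contract the Euclidean metric on
$\Lambda\setminus\Lambda_{\bar a}$, but it contracts an explicit multiple of it.

\begin{lem}
\label{l:rho}
There exist a continuous function $\rho:\Lambda\to(0,1]$ and $\kappa_0<1$ such that
$\rho(g_ax)\,|g_a'(x)|\le\kappa_0\,\rho(x)$ for all $a$ and all
$x\in\Lambda\setminus\Lambda_{\bar a}$.
\end{lem}

\begin{proof}
With $c>0$ small enough to make $\rho\le1$, put
\[
\rho(x)^n=c\int_{\RR^n\setminus\DD_b}\frac{dy}{|x-y|^{2n}}\,,\qquad x\in\Lambda_b\,.
\]
By \eqref{eq:sch}, $g_a$ maps $\overline{\DD_{\bar a}}$ onto $\SP^n\setminus\DD_a$.
For $x\in\Lambda_b$, $b\ne\bar a$, a change of variables and \eqref{eq:dist}
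therefore give
\[
\rho(g_ax)^n\,|g_a'(x)|^n=c\int_{\overline{\DD_{\bar a}}}\frac{dy}{|x-y|^{2n}}<\rho(x)^n\,.
\]
The inequality is strict since $\RR^n\setminus\DD_b$ contains both the bounded set
$\overline{\DD_{\bar a}}$ and the exterior of a large ball. Compactness of
$\Lambda\setminus\Lambda_{\bar a}$ gives $\kappa_0$.
\end{proof}

We now pass to $\CC^n$, with its Hermitian norm. Replacing $|x-p_a|^2$ in
\eqref{eq:mob} by the polynomial $\sum_j(z_j-p_{a,j})^2$, we extend $g_a$ and
$\varphi_a=\log|g_a'|$ holomorphically to a complex neighbourhood of
$\Lambda\setminus\Lambda_{\bar a}$. Define
\[
d(z)=\min_{x\in\Lambda}\rho(x)|z-x|\,,\qquad
\Omega=\{z\in\CC^n: d(z)<\varepsilon\}\,.
\]
The function $d$ is $1$-Lipschitz, and $d(z)\ge(\min\rho)\dist(z,\Lambda)$. The
bounded open set $\Omega$ is the union of the open sets
\[
\Omega_a=\{z:\rho(x)|z-x|<\varepsilon\ \text{ for some }x\in\Lambda_a\}\,,
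\]
which are pairwise disjoint when $\varepsilon$ is small.

\begin{lem}
\label{l:d}
Let $\kappa_0<\kappa<1$. If $\varepsilon$ is small enough, then $g_a$ and $\varphi_a$
are holomorphic on $\Omega\setminus\Omega_{\bar a}$, the map $g_a$ sends this set into
$\Omega_a$, and for some constant $A$ and all $z\in\Omega\setminus\Omega_{\bar a}$,
\begin{equation}
\label{eq:d}
d(g_az)\le\kappa\,d(z)\,,\qquad |\Im\varphi_a(z)|\le A\,d(z)\,,\qquad
|\Re\varphi_a(z)|\le A\,.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in\Lambda\setminus\Lambda_{\bar a}$ and $\rho(x)|z-x|<\varepsilon$. For small
$\varepsilon$, the segment $[x,z]$ lies in a fixed compact set near which $g_a$ and
$\varphi_a$ are holomorphic. A real orthogonal matrix is an isometry of $\CC^n$, so
Taylor's formula and Lemma \ref{l:rho} give, for small $\varepsilon$,
\begin{equation}
\label{eq:tay}
\rho(g_ax)\,|g_az-g_ax|\le\rho(g_ax)\big(|g_a'(x)|+C\varepsilon\big)|z-x|
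\le\kappa\,\rho(x)|z-x|\,,
\end{equation}
with $C$ independent of $\varepsilon$. Since $\varphi_a(x)$ is real, we also have
$|\Im\varphi_a(z)|\le C|z-x|$. Given $z\in\Omega\setminus\Omega_{\bar a}$, apply these
two estimates with a point $x$ at which the minimum defining $d(z)$ is attained. This
point is not in $\Lambda_{\bar a}$, because $z\notin\Omega_{\bar a}$, and so
$g_ax\in\Lambda_a$. The lemma follows.
\end{proof}

From now on $\kappa$, $\varepsilon$ and $A$ are fixed.

Let $\WW_m$ be the set of cyclically reduced words $w=a_1\dots a_m$, that is, of
those with $a_{j+1}\ne\bar a_j$ for all $j$ modulo $m$. For such a word,
$g_w=g_{a_1}\cdots g_{a_m}$ maps $\Lambda\setminus\Lambda_{\bar a_m}$ into itself, and
likewise $\Omega\setminus\Omega_{\bar a_m}$. By Lemma \ref{l:rho}, the chain rule and
\eqref{eq:dist}, the nested compact sets $g_w^k(\Lambda\setminus\Lambda_{\bar a_m})$
have diameter $\mathcal O(\kappa^{mk})$. They therefore shrink to a fixed point
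$x_w$ of $g_w$. Lemma \ref{l:rho} and iteration of \eqref{eq:tay} show that
\begin{equation}
\label{eq:fix}
|g_w'(x_w)|\le\kappa^m\,,\qquad
g_w^k\to x_w\ \text{ uniformly on $\Omega\setminus\Omega_{\bar a_m}$ as $k\to\infty$.}
\end{equation}
In particular $g_w$ is hyperbolic, with attracting fixed point $x_w$. Every
non-trivial element of $\Gamma$ is conjugate to some $g_w$.

\section{The Selberg zeta function as a determinant}
\label{pz}

A hyperbolic element $\gamma$ is conjugate, in the M\"obius group, to
$x\mapsto e^{\ell(\gamma)}O(\gamma)x$ with $\ell(\gamma)>0$ and $O(\gamma)\in O(n)$.
Let $e^{i\theta_j(\gamma)}$, $1\le j\le n$, be the eigenvalues of $O(\gamma)$. As this
matrix is real, the eigenvalues of $D\gamma$ at the attracting fixed point can be
listed as $e^{-\ell(\gamma)-i\theta_j(\gamma)}$. For large $\Re s$ the Selberg zeta
function is
\begin{equation}
\label{eq:zeta}
Z_\Gamma(s)=\prod_{\{\gamma\}}\prod_{\alpha\in\N_0^n}
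\Big(1-e^{-i\langle\theta(\gamma),\alpha\rangle}e^{-(s+|\alpha|)\ell(\gamma)}\Big)\,,
\end{equation}
where $\{\gamma\}$ runs over the conjugacy classes of primitive elements of $\Gamma$
(non-trivial elements which are not proper powers). Put
\[
\tau_m(s)=\sum_{w\in\WW_m}\sum_{\alpha\in\N_0^n}
e^{-i\langle\theta(g_w),\alpha\rangle}e^{-(s+|\alpha|)\ell(g_w)}\,,
\]
and fix $\sigma_0>0$ with $2q\kappa^{\sigma_0}\le1/2$. By \eqref{eq:fix}, the absolute
values of the terms of $\tau_m(s)$ add up to at most $2^{-m}(1-\kappa)^{-n}$ when
$\Re s\ge\sigma_0$.

In a free group, each non-trivial conjugacy class equals $\{\gamma^k\}$ for a unique
primitive class $\{\gamma\}$ and a unique $k\ge1$. If $\{\gamma\}$ is represented in
$\WW_p$, then $\{\gamma^k\}$ is represented by exactly $p$ cyclically reduced words,
all of length $m=kp$. Expanding the logarithm of each factor of \eqref{eq:zeta} and
using $1/k=p/m$, we find that the product converges absolutely and that
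\begin{equation}
\label{eq:log}
Z_\Gamma(s)=\exp\Big(-\sum_{m\ge1}\frac{\tau_m(s)}m\Big)\,,\qquad\Re s\ge\sigma_0\,.
\end{equation}

Let $H^2(\Omega)$ be the space of holomorphic functions on $\Omega$ which are square
integrable for the Lebesgue measure $dV$. The transfer operator is
$\LL(s)=\sum_a\LL_a(s)$, where
\[
\LL_a(s)u(z)=
\begin{cases}
e^{s\varphi_a(z)}\,u(g_az)\,,& z\in\Omega\setminus\Omega_{\bar a}\,,\\
0\,,& z\in\Omega_{\bar a}\,.
\end{cases}
\]
We equip $H^2(\Omega)$ with the mutually equivalent Hilbert norms
\[
\|u\|_t^2=\int_\Omega|u(z)|^2e^{-2td(z)}\,dV(z)\,,\qquad t\ge1\,,
\]
and write $\|\cdot\|_{\HS,t}$ for the corresponding Hilbert--Schmidt norms. The next
proposition is the main estimate of the paper.

\begin{prop}
\label{p:hs}
Each $\LL_a(s)$ is a Hilbert--Schmidt operator. For all $s\in\CC$ and $t\ge1$,
\[
\|\LL_a(s)\|_{\HS,t}^2\le C\,t^{2n}e^{2A|\Re s|}
\int_\Omega e^{2(A|\Im s|-(1-\kappa)t)\,d(z)}\,dV(z)\,.
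\]
\end{prop}

\begin{proof}
Suppose that $d(\zeta)\le\kappa\varepsilon$, and let $B$ be the open ball with centre
$\zeta$ and radius $(1-\kappa)\varepsilon/t$. Since $d$ is $1$-Lipschitz,
$B\subset\Omega$ and $td\le td(\zeta)+\varepsilon$ on $B$. The mean value inequality gives
\[
|u(\zeta)|^2\le Ct^{2n}\int_B|u|^2\,dV\le Ct^{2n}e^{2td(\zeta)}\|u\|_t^2\,.
\]
By \eqref{eq:d} this applies to $\zeta=g_az$, $z\in\Omega\setminus\Omega_{\bar a}$, so
$\LL_a(s)$ is bounded. Let $(e_k)$ be an orthonormal basis for $\|\cdot\|_t$. The
squared norm of the functional $u\mapsto u(\zeta)$ is $\sum_k|e_k(\zeta)|^2$, and hence
\[
\sum_k|e_k(g_az)|^2\le Ct^{2n}e^{2t\kappa d(z)}\,.
\]
We insert this and the bound $|e^{s\varphi_a(z)}|\le e^{A|\Re s|+A|\Im s|d(z)}$ into
\[
\|\LL_a(s)\|_{\HS,t}^2=\int_{\Omega\setminus\Omega_{\bar a}}
|e^{s\varphi_a(z)}|^2\sum_k|e_k(g_az)|^2\,e^{-2td(z)}\,dV(z)\,.\qedhere
\]
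\end{proof}

We recall some standard operator theory \cite[Chapters 2, 3 and 9]{Si}. A product of
two Hilbert--Schmidt operators is of trace class. A Hilbert--Schmidt operator $K$,
with non-zero eigenvalues $\lambda_j$ repeated according to algebraic multiplicity,
has the regularized determinant
\[
\dettwo(I-K)=\prod_j(1-\lambda_j)e^{\lambda_j}\,.
\]
It depends holomorphically on $K$ in the Hilbert--Schmidt class, and for small $\xi\in\CC$,
\begin{equation}
\label{eq:ps}
\dettwo(I-\xi K)=\exp\Big(-\sum_{m\ge2}\frac{\xi^m}m\tr K^m\Big)\,.
\end{equation}
From $|(1-\lambda)e^\lambda|^2\le e^{|\lambda|^2}$ and
$\sum_j|\lambda_j|^2\le\|K\|_{\HS}^2$ one gets Carleman's inequality,
\begin{equation}
\label{eq:carl}
\log|\dettwo(I-K)|\le\tfrac12\|K\|_{\HS}^2\,.
\end{equation}
The left side of \eqref{eq:carl} depends only on the eigenvalues. On the right we may
therefore use any equivalent Hilbert norm on the underlying space.

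\begin{prop}
\label{p:det}
The function $Z_\Gamma$ extends to an entire function, given by
\[
Z_\Gamma(s)=e^{-\tau_1(s)}\dettwo(I-\LL(s))\,.
\]
\end{prop}

\begin{proof}
The function $\tau_1$ is entire. Since $\LL_a(s)=e^{s\varphi_a}\LL_a(0)$ with
$\varphi_a$ bounded, $\LL(s)$ is an entire family of Hilbert--Schmidt operators. The
right side is thus entire. It suffices to prove that
\begin{equation}
\label{eq:tr}
\tr\LL(s)^m=\tau_m(s)\,,\qquad m\ge2\,.
\end{equation}
Indeed, for $K=\LL(s)$ and $\Re s\ge\sigma_0$ both sides of \eqref{eq:ps} are then
holomorphic in $|\xi|<2$, so we can put $\xi=1$ and compare with \eqref{eq:log}.

Expand $\LL(s)^m$ into the trace class operators $T=\LL_{a_m}(s)\cdots\LL_{a_1}(s)$.
Lemma \ref{l:d} shows that $\LL_a(s)\LL_{\bar a}(s)=0$. By cyclicity of the trace,
$\tr T=0$ unless $w=a_1\dots a_m$ belongs to $\WW_m$. In that case $Tu$ vanishes on
$\Omega_{\bar a_m}$, while on the rest of $\Omega$,
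\[
Tu=f\cdot(u\circ g_w)\,,\qquad f\text{ holomorphic},\qquad
f(x_w)=|g_w'(x_w)|^s=e^{-s\ell(g_w)}\,.
\]
For $0\le k\le\infty$, let $H_k\subset H^2(\Omega)$ consist of the functions vanishing
to order at least $k$ at $x_w$. These subspaces are closed and $T$-invariant. Using an
orthonormal basis adapted to
$H^2(\Omega)=H_\infty\oplus\bigoplus_{k\ge0}(H_k\ominus H_{k+1})$, we get
\[
\tr T=\tr\big(T|_{H_\infty}\big)+\sum_{k\ge0}\tr\big(T|_{H_k/H_{k+1}}\big)\,.
\]
The elements of $H_\infty$ vanish on a fixed ball around $x_w$. By \eqref{eq:fix}, $T$
is therefore nilpotent on $H_\infty$, and the first term is zero.

Taking the leading Taylor term identifies $H_k/H_{k+1}$ with the space of all
homogeneous polynomials of degree $k$, as polynomials belong to $H^2(\Omega)$. There
$T$ acts by $P\mapsto f(x_w)\,P\circ Dg_w(x_w)$. In linear coordinates diagonalizing
$Dg_w(x_w)$ the monomials are eigenvectors, with eigenvalues
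\[
e^{-i\langle\theta(g_w),\alpha\rangle}e^{-(s+|\alpha|)\ell(g_w)}\,,\qquad|\alpha|=k\,.
\]
Summing over $k$ and $w$ gives \eqref{eq:tr}.
\end{proof}

\begin{rem}
Proposition \ref{p:det} is a version of the classical determinant formula of Ruelle
\cite{Ru} and Fried \cite{Fr}. The use of $L^2$ spaces of holomorphic functions, and
of the fact that $\varphi_a$ is real on $\Lambda$, comes from \cite{GLZ}.
Hilbert--Schmidt norms of transfer operators are computed from reproducing kernels in
\cite{Na}, \cite{JN} and \cite{PS}, and \cite{JN} also uses $\dettwo$. The weight $td$
plays the role of an escape function. Such functions were built from distances to
trapped sets in phase space in \cite{Sj} and, for transfer operators, in \cite{AFW}.
Finally, for $n=2$ the integral in Lemma \ref{l:rho} is, up to sign, the renormalized
potential studied in \cite[Section 4]{OS}. What we add is the use of the weight
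$e^{-td}$ on a fixed complex domain, in place of a domain depending on $s$.
\end{rem}

\section{Estimates involving the dimension of the limit set}
\label{etd}

Sullivan \cite[Section 3]{Su} proved that the limit set of a non-elementary convex
co-compact group carries a probability measure $\mu$ such that, for some $c>0$,
\begin{equation}
\label{eq:sull}
\mu(B(x,r))\ge c\,r^\delta\,,\qquad x\in\Lambda\,,\quad0<r\le1\,,
\end{equation}
where $\delta$ is the Hausdorff dimension of $\Lambda$. In the elementary case $q=1$,
the limit set has two points, $\delta=0$, and \eqref{eq:sull} holds for the normalized
counting measure.

\begin{lem}
\label{l:vol}
For $R\ge1$ we have $\int_{\CC^n}e^{-Rd(z)}\,dV(z)\le CR^{\delta-2n}$.
\end{lem}

\begin{proof}
Let $\rho_0=\min\rho\in(0,1]$. Given $z$, let $x$ be a point of $\Lambda$ nearest to it.
For $y\in B(x,1/R)$ we have $Rd(z)\ge\rho_0R|z-x|\ge\rho_0R|z-y|-1$. Averaging over
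such $y$ and using \eqref{eq:sull} gives
\[
e^{-Rd(z)}\le CR^\delta\int_\Lambda e^{-\rho_0R|z-y|}\,d\mu(y)\,.
\]
Now integrate in $z$, noting that $\int_{\CC^n}e^{-\rho_0R|z-y|}\,dV(z)=CR^{-2n}$.
\end{proof}

\begin{proof}[Proof of Theorem]
Given $s$, put
\[
R=1+2A|\Im s|\,,\qquad t=\frac R{1-\kappa}\,.
\]
Then $t\ge R\ge1$ and $2(A|\Im s|-(1-\kappa)t)\le-R$. Proposition \ref{p:hs} and
Lemma \ref{l:vol} give
\[
\|\LL(s)\|_{\HS,t}^2\le Ce^{2A|\Re s|}\,t^{2n}R^{\delta-2n}
\le Ce^{2A|\Re s|}(1+|\Im s|)^\delta\,.
\]
The function $\tau_1$ is a linear combination of the finitely many exponentials
$e^{-s\ell(g_a)}$, so $|\tau_1(s)|\le Ce^{C|\Re s|}$. By Proposition \ref{p:det} and
\eqref{eq:carl},
\[
\log|Z_\Gamma(s)|\le|\tau_1(s)|+\tfrac12\|\LL(s)\|_{\HS,t}^2
\le Ce^{C|\Re s|}(1+|\Im s|)^\delta\,.
\]
This is \eqref{eq:main}. It implies \eqref{eq:strip}, since
$(1+|\Im s|)^\delta\le2^\delta(1+|s|^\delta)$.
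\end{proof}

\begin{proof}[Proof of Corollary]
By \eqref{eq:log}, $|Z_\Gamma(s)|\ge1/C$ for $\Re s\ge\sigma_0$. The zeros to be
counted therefore lie in the two discs of radius $\sigma_0+C_0+1$ centred at
$\sigma_0\pm ir$. On the concentric discs of twice that radius, \eqref{eq:main} bounds
$\log|Z_\Gamma|$ from above by $\mathcal O(r^\delta)$. Jensen's formula, with the lower
bound at the centres, gives the claim.
\end{proof}

\begin{rem}
The proof also covers Schottky reflection groups, generated by the inversions $g_a$ in
the boundaries of two or more round balls with disjoint closures. One takes $\bar a=a$
and reads $2q$ as the number of balls. The group is then a free product of groups of
order two, and the statements above about non-trivial elements and conjugacy classes
hold for those of infinite order, which are the ones entering $Z_\Gamma$. Nothing else
changes.
\end{rem}

\end{document}
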